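\documentclass[11pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\w}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LP}{\mathbb{P}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\heat}[1]{e^{#1\Delta}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\title{A short proof of global well-posedness for the\\ 3D Navier-Stokes equations with helical $L^1$ vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gancedo and Hidalgo-Torn\'e proved that every integrable, helically symmetric vorticity on $\R^2\times\T$ generates a unique global solution of the Navier-Stokes equations, whose vorticity lies in all Sobolev spaces at positive times. We give a short, self-contained proof of this theorem. It consists of one fixed point, in a Kato-type norm that controls all derivatives at once, and one $L^2$ energy inequality, for the difference between the velocity and its heat flow.
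\end{abstract}

\section{Introduction}

An incompressible fluid of unit viscosity is governed by the Navier-Stokes equations
\[
\pa_t u+u\cdot\na u-\Delta u+\na P=0,\qquad \na\cdot u=0.
\]
We study them on $\R^2\times\T$, where $\T=\R/(2\pi\Z)$, in terms of the vorticity $\w=\na\wedge u$. The velocity is recovered through the Biot-Savart operator $K=\na\wedge(-\Delta)^{-1}$. Since $\na\cdot(\w\otimes u-u\otimes\w)=\na\wedge(u\wedge\w)$, the mild form of the vorticity equation is
\begin{equation}\label{eq:mild}
\w(t)=\heat{t}\w_0+\int_0^t\na\wedge\heat{(t-\tau)}(u\wedge\w)(\tau)\,d\tau,\qquad u=K\w.
\end{equation}

The scale-invariant Lebesgue space for the vorticity in three dimensions is $L^{3/2}$, so integrable data fall outside Kato's theory \cite{Kato}. In the plane the invariant space is $L^1$, and the problem is globally well posed there \cite{GMO,BenArtzi}. Axisymmetric flows without swirl admit a similar theory \cite{GallaySverak}.

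Helical flows, which are invariant under the screw motions of Definition \ref{def:helical}, also have two-dimensional features, although their vorticity is stretched. Their global regularity at finite energy goes back to Mahalov, Titi and Leibovich \cite{MTL}; see \cite{JLNN} for $\R^2\times\T$. An integrable vorticity, however, may induce a velocity that decays only like the inverse of the distance to the axis, and the energy is then infinite. Flows of this kind were studied in \cite{GH23}, starting from a helical filament, and in \cite{Vila}, as $H^1$ perturbations of the Oseen vortex. Gancedo and Hidalgo-Torn\'e then treated all integrable data \cite[Theorem 1.1]{GH26}. Their result is the following, where $X_T=X_T^{4/3}$ is the space of fields $f\in C((0,T];L^{4/3})$ with
\[
\norm{f}_{X_T}=\sup_{0<t\le T}t^{1/4}\norm{f(t)}_{L^{4/3}}<\infty.
\]

\begin{thm}[Global-in-time well-posedness]\label{thm:main}
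For every helical, divergence-free $\w_0\in L^1(\R^2\times\T)$, equation \eqref{eq:mild} has a helical solution $\w\in C([0,\infty);L^1)$ such that
\[
\w\in X_T\quad\text{for all }T>0,\qquad \lim_{t\to0^+}\norm{\w}_{X_t}=0.
\]
On each interval $[0,T]$ it is the only helical solution in $C([0,T];L^1)\cap X_T$ for which this limit vanishes. Moreover, $\w\in C((0,\infty);W^{k,p})$ for all integers $k\ge0$ and all $1\le p\le\infty$.
\end{thm}

The proof in \cite{GH26}, which is the only one we know of, starts with a fixed point in $X_T$. Regularity is obtained by a bootstrap, first in the Lebesgue exponent and then by half a derivative at a time. This requires a Kato-Ponce inequality on $\R^2\times\T$, derived by transference of bilinear multipliers. To continue the solution, the velocity is cut into a small part and a part of finite energy, in the spirit of \cite{Calderon,GP}. The first part is evolved by another fixed point. The second solves a perturbed system, which needs its own existence theory with $L^2$ and $H^1$ estimates.

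Our aim is to show that all the steps after the first fixed point can be replaced by two observations.

The first is that the fixed point works equally well when $\norm{\w(t)}_{L^{4/3}}$ is replaced by the series $\sum_k t^{k/2}\norm{\na^k\w(t)}_{L^{4/3}}/k!$. The only additional facts needed are the ordinary Leibniz rule and $\sqrt t\le\sqrt\tau+\sqrt{t-\tau}$. The solution is then smooth by construction.

The second is that the basic energy inequality already rules out blow-up. Applied to $u-\heat{t}u_0$ and inserted in \eqref{eq:mild}, it shows that $\norm{\w(t)}_{L^{4/3}}^4$ is integrable up to any finite time $T^*$. At a blow-up time, this quantity would be at least $c/(T^*-t)$. Thus no auxiliary nonlinear problem has to be solved. We also avoid the Ladyzhenskaya inequality and the $H^1$ estimate on which the global arguments of \cite{MTL,JLNN,Vila,GH26} rest.

Both observations adapt known ideas. Analytic norms were used for the Navier-Stokes equations by Foias and Temam \cite{FT}, and building the radius $\sqrt t$ into a Kato-type fixed point is a device of Lemari\'e-Rieusset \cite{LR}; see also \cite{BBT}. These works use exponential Fourier weights, while a series of derivatives is convenient in $L^1$. Subtracting the heat flow to reach finite energy is standard; see \cite[Section 3]{HPZ} in the plane and \cite{SS} in space. Deducing a blow-up rate from the local existence time is Leray's argument \cite{Leray}. From \cite{GH26} we keep the functional setting, the slice-by-slice heat estimate and the bilinear estimate in $X_T$, and we prove these estimates again below.

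Section \ref{sec:prelim} contains the estimates for helical fields. In Section \ref{sec:local} we prove uniqueness and construct smooth local solutions. In Section \ref{sec:global} we show that they are global.

\subsection{Notation}
\begin{itemize}
\item We write $x=(x_h,x_3)$. Functions on $\R^2\times\T$ are identified with periodic functions on $\R^3$. Norms are taken over $\R^2\times\T$ unless another domain is shown, and $*$ is convolution on $\R^3$.
\item $G_t(x)=(4\pi t)^{-3/2}e^{-|x|^2/4t}$, so that $\heat{t}f=G_t*f$ and
\begin{equation}\label{eq:BS}
Kf(x)=\int_0^\infty\na\wedge\heat{s}f(x)\,ds=\frac1{4\pi}\int_{\R^3}f(x-y)\wedge\frac{y}{|y|^3}\,dy.
\end{equation}
\item $\na^kf$ is the tensor of all derivatives $\pa_{i_1}\cdots\pa_{i_k}f$, and $|\na^kf|$ is its Euclidean norm.
\item $\LP=K\,\na\wedge$ is the orthogonal projection of $L^2$ onto divergence-free fields.
\item $a\lesssim b$ means $a\le Cb$, with $C$ depending at most on the Lebesgue exponents.
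\end{itemize}

\section{Preliminary analysis}\label{sec:prelim}

We use two classical inequalities; see \cite[Theorems 3.7 and 4.3]{LL}. The \emph{Riesz rearrangement inequality} states that, for nonnegative functions $a,b,\kappa$ on $\R^n$ whose positive superlevel sets have finite measure,
\[
\iint a(x)\kappa(x-y)b(y)\,dx\,dy\le\iint a^*(x)\kappa^*(x-y)b^*(y)\,dx\,dy.
\]
Here $a^*$ is the symmetric decreasing rearrangement of $a$, which has the same Lebesgue norms as $a$. The \emph{Hardy-Littlewood-Sobolev inequality} is needed in two cases: convolution with $|x|^{-1}$ is bounded from $L^{4/3}(\R^2)$ to $L^4(\R^2)$, and convolution with $|t|^{-3/4}$ is bounded from $L^2(\R)$ to $L^4(\R)$.

\begin{defi}\label{def:helical}
Let $R_\theta$ be the rotation of angle $\theta$ about the $x_3$-axis, and let $S_\theta x=R_\theta x+\theta e_3$. A scalar function $\phi$, or a vector field $f$, is helical if for every $\theta\in\R$ one has $\phi\circ S_\theta=\phi$, or $f\circ S_\theta=R_\theta f$, almost everywhere.
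\end{defi}

The maps $S_\theta$ are orientation-preserving isometries. Hence the curl, the cross product, $\heat{t}$ and $K$ preserve helical fields, and $|\na^kf|$ is a helical scalar whenever $f$ is a helical field. The symmetry enters the proof of Theorem \ref{thm:main} only through the next lemma.

\begin{lemma}\label{lem:slices}
Let $\phi\ge0$ be a helical scalar, $t>0$ and $1\le q\le p\le\infty$. Then
\[
\norm{G_t*\phi}_{L^p}\lesssim t^{\frac1p-\frac1q}\norm{\phi}_{L^q},
\qquad
\norm{\,|x|^{-2}*\phi}_{L^4}\lesssim\norm{\phi}_{L^{4/3}}.
\]
\end{lemma}

\begin{proof}
The function $(x_h,z)\mapsto\phi(S_z(x_h,0))$ is invariant under translations in $z$. Thus, after changing $\phi$ on a null set, all the slices $\phi(\cdot,z)$ are rotations of one function $\phi_0$ on $\R^2$, and $\norm{\phi}_{L^q}=(2\pi)^{1/q}\norm{\phi_0}_{L^q(\R^2)}$. It suffices to bound each slice of the two convolutions in terms of $\phi_0$.

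By the inequalities of Minkowski and Young, with $1+\frac1p=\frac1m+\frac1q$,
\[
\norm{(G_t*\phi)(\cdot,x_3)}_{L^p(\R^2)}
\le\norm{\phi_0}_{L^q(\R^2)}\int_\R\norm{G_t(\cdot,z)}_{L^m(\R^2)}\,dz
\lesssim t^{\frac1p-\frac1q}\norm{\phi_0}_{L^q(\R^2)}.
\]
For the second bound, we test a slice against $0\le a\in L^{4/3}(\R^2)$. All slices of $\phi$ have the same rearrangement $\phi_0^*$. The Riesz inequality for each fixed $z$ therefore gives
\begin{align*}
\int_\R\iint\frac{a(x_h)\,\phi(y_h,x_3-z)}{|x_h-y_h|^2+z^2}\,dx_h\,dy_h\,dz
&\le\int_\R\iint\frac{a^*(x_h)\,\phi_0^*(y_h)}{|x_h-y_h|^2+z^2}\,dx_h\,dy_h\,dz\\
&=\pi\iint\frac{a^*(x_h)\,\phi_0^*(y_h)}{|x_h-y_h|}\,dx_h\,dy_h.
\end{align*}
By the Hardy-Littlewood-Sobolev inequality this is $\lesssim\norm{a}_{L^{4/3}(\R^2)}\norm{\phi_0}_{L^{4/3}(\R^2)}$, and the claim follows by duality.
\end{proof}

In particular, for helical $f\in W^{k,4/3}$ the convolution in \eqref{eq:BS} converges absolutely almost everywhere, and $|\na^kKf|\le|x|^{-2}*|\na^kf|$. Hence, with a constant independent of $k\ge0$,
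\begin{equation}\label{eq:K}
\norm{\na^kKf}_{L^4}\lesssim\norm{\na^kf}_{L^{4/3}}.
\end{equation}

We now introduce the norms for the fixed point.

\begin{defi}
For $r>0$, set
\[
\norm{f}_{p,r}=\sum_{k\ge0}\frac{r^k}{k!}\norm{\na^kf}_{L^p},\qquad\text{and}\qquad\norm{f}_{p,0}=\norm{f}_{L^p}.
\]
The space $Y_T$ consists of the helical fields $f\in X_T$ such that
\[
\norm{f}_{Y_T}=\sup_{0<t\le T}t^{1/4}\norm{f(t)}_{4/3,\sqrt t}<\infty.
\]
\end{defi}

The norm $\norm{f}_{p,r}$ is nondecreasing in $r$, so $\norm{f}_{X_T}\le\norm{f}_{Y_T}$. The space $Y_T$ is complete: a Cauchy sequence converges in $X_T$ and, at each time, in every $W^{k,4/3}$, and Fatou's lemma for the series gives convergence in $Y_T$.

The next lemma says that the nonlinearity preserves the radius $r$, while the heat flow increases it by $\sqrt t$.

\begin{lemma}\label{lem:radius}
Let $f,g$ be helical fields, $r\ge0$, $t>0$, $1\le q\le p\le\infty$ and $m\in\{0,1\}$. Then
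\begin{align}
\norm{Kf\wedge g}_{1,r}&\lesssim\norm{f}_{4/3,r}\,\norm{g}_{4/3,r},\label{eq:product}\\
\norm{\na^m\heat{t}f}_{p,r+\sqrt t}&\lesssim t^{\frac1p-\frac1q-\frac m2}\norm{f}_{q,r}.\label{eq:heat}
\end{align}
\end{lemma}

\begin{proof}
The Leibniz rule and H\"older's inequality give
\[
\frac{r^n}{n!}\norm{\na^n(Kf\wedge g)}_{L^1}\le\sum_{j+k=n}\frac{r^j}{j!}\norm{\na^jKf}_{L^4}\,\frac{r^k}{k!}\norm{\na^kg}_{L^{4/3}}.
\]
Summing in $n$ and using \eqref{eq:K}, we get \eqref{eq:product}.

For $j\ge1$, write $\na^{j+k}\heat{t}f=(\na\heat{\frac{t}{2j}})^j\,\heat{\frac t2}\na^kf$. Since $\norm{\na G_s}_{L^1(\R^3)}\le(2/s)^{1/2}$, each of the $j$ factors has norm at most $(4j/t)^{1/2}$ on $L^p$. Lemma \ref{lem:slices} with $\phi=|\na^kf|$ then yields
\[
\norm{\na^{j+k}\heat{t}f}_{L^p}\lesssim(4j/t)^{j/2}\,t^{\frac1p-\frac1q}\norm{\na^kf}_{L^q},
\]
uniformly in $j$ and $k$. This also holds for $j=0$, with $0^0=1$. By the binomial formula,
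\begin{align*}
\norm{\na^m\heat{t}f}_{p,r+\sqrt t}
&=\sum_{j,k\ge0}\frac{t^{j/2}}{j!}\frac{r^k}{k!}\norm{\na^{m+j+k}\heat{t}f}_{L^p}\\
&\lesssim t^{\frac1p-\frac1q-\frac m2}\norm{f}_{q,r}\sum_{j\ge0}\frac{(4j+4)^{(j+1)/2}}{j!}.
\end{align*}
The last series converges because $j!\ge(j/e)^j$.
\end{proof}

\section{Local-in-time existence}\label{sec:local}

Equation \eqref{eq:mild} reads $\w=\w_L+B(\w,\w)$, where
\[
\w_L(t)=\heat{t}\w_0,\qquad
B(\w,\eta)(t)=\int_0^t\na\wedge\heat{(t-\tau)}(K\w\wedge\eta)(\tau)\,d\tau.
\]
From now on, a \emph{solution on $[0,T]$} is a helical field $\w\in C([0,T];L^1)\cap X_T$ that satisfies \eqref{eq:mild} and $\lim_{t\to0^+}\norm{\w}_{X_t}=0$. We call it \emph{regular} if $\w$ and $u\wedge\w$ belong to $C((0,T];W^{k,p})$ for all $k\ge0$ and $1\le p\le\infty$.

If $0<s<T$, then $\w(s+\cdot)$ is a solution with datum $\w(s)$. Indeed, the equation follows from the semigroup property, and the limit vanishes because $\w$ is bounded in $L^{4/3}$ on $[s,T]$. The semigroup property also shows that a solution on $[0,s]$, followed by a solution with datum $\w(s)$, is again a solution.

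\begin{lemma}\label{lem:bilinear}
Let $\w,\eta\in X_T$ be helical and let $p\in\{1,4/3\}$. Then $B(\w,\eta)$ is helical and belongs to $C((0,T];L^p)$. There is an absolute constant $C_0$ such that, for $0<t\le T$,
\begin{align}
t^{1-\frac1p}\norm{B(\w,\eta)(t)}_{L^p}&\le C_0\norm{\w}_{X_t}\norm{\eta}_{X_t},\label{eq:BX}\\
t^{1-\frac1p}\norm{B(\w,\eta)(t)}_{p,\sqrt t}&\le C_0\norm{\w}_{Y_t}\norm{\eta}_{Y_t}\qquad\text{if }\w,\eta\in Y_T.\label{eq:BY}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:product} with $r=0$, the helical field $F=K\w\wedge\eta$ lies in $C((0,T];L^1)$. Suppose that $\w,\eta\in Y_T$. Since $\sqrt t\le\sqrt\tau+\sqrt{t-\tau}$, Lemma \ref{lem:radius} with $r=\sqrt\tau$ gives
\begin{align*}
\norm{\na\wedge\heat{(t-\tau)}F(\tau)}_{p,\sqrt t}
&\lesssim(t-\tau)^{\frac1p-\frac32}\norm{F(\tau)}_{1,\sqrt\tau}\\
&\lesssim(t-\tau)^{\frac1p-\frac32}\tau^{-\frac12}\norm{\w}_{Y_t}\norm{\eta}_{Y_t}.
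\end{align*}
Both exponents exceed $-1$, and $\int_0^t(t-\tau)^{\frac1p-\frac32}\tau^{-\frac12}d\tau$ is a constant multiple of $t^{\frac1p-1}$. So the integral defining $B$ converges in every $W^{k,p}$, and \eqref{eq:BY} holds. For $\w,\eta\in X_T$, the same computation with $r=0$ gives \eqref{eq:BX}.

To see the continuity in time, write
\[
B(\w,\eta)(t)=\int_0^1t\,\na\wedge\heat{t(1-\sigma)}F(t\sigma)\,d\sigma.
\]
For each $\sigma\in(0,1)$ the integrand is continuous in $t>0$ with values in $L^p$. Its norm is at most a constant times $t^{\frac1p-1}(1-\sigma)^{\frac1p-\frac32}\sigma^{-\frac12}$, so dominated convergence applies.
\end{proof}

\begin{cor}\label{cor:unique}
Two solutions on $[0,T]$ with the same datum coincide.
\end{cor}

\begin{proof}
If $\w,\eta$ are such solutions, then $\w-\eta=B(\w-\eta,\w)+B(\eta,\w-\eta)$. By \eqref{eq:BX},
\[
\norm{\w-\eta}_{X_t}\le C_0\big(\norm{\w}_{X_t}+\norm{\eta}_{X_t}\big)\norm{\w-\eta}_{X_t},
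\]
so $\w=\eta$ for small times. By continuity in $L^1$, there is a largest $s\le T$ such that $\w=\eta$ on $[0,s]$. If $s<T$, the same argument applied to $\w(s+\cdot)$ and $\eta(s+\cdot)$ contradicts the choice of $s$.
\end{proof}

\begin{thm}\label{thm:local}
Every helical $\w_0\in L^1$ is the datum of a regular solution on some interval $[0,T]$. If also $\w_0\in L^{4/3}$, one can take any $T>0$ with
\begin{equation}\label{eq:lifespan}
T\,\norm{\w_0}_{L^{4/3}}^4\le c,
\end{equation}
where $c>0$ is an absolute constant.
\end{thm}

\begin{proof}
For $N>0$, the truncation $\w_0^N=\w_0\mathbf 1_{\{|\w_0|\le N\}}$ is helical and lies in $L^{4/3}$. By \eqref{eq:heat} with $r=0$ and $m=0$,
\[
\norm{\w_L}_{Y_T}\lesssim\norm{\w_0-\w_0^N}_{L^1}+T^{1/4}\norm{\w_0^N}_{L^{4/3}}.
\]
Letting $T\to0$ and then $N\to\infty$, we see that $\norm{\w_L}_{Y_T}\to0$ as $T\to0^+$. Fix $T$ such that $\norm{\w_L}_{Y_T}\le1/(8C_0)$. If $\w_0\in L^{4/3}$, then \eqref{eq:heat} gives directly $\norm{\w_L}_{Y_T}\lesssim T^{1/4}\norm{\w_0}_{L^{4/3}}$, so \eqref{eq:lifespan} is sufficient for this.

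By \eqref{eq:BY}, the map $\w\mapsto\w_L+B(\w,\w)$ sends the closed ball of radius $1/(4C_0)$ in $Y_T$ into itself, with Lipschitz constant at most $1/2$. Its fixed point $\w$ satisfies $\norm{\w}_{Y_t}\le\norm{\w_L}_{Y_t}+\frac14\norm{\w}_{Y_t}$ for $t\le T$. Hence $\norm{\w}_{X_t}\le\norm{\w}_{Y_t}\to0$ as $t\to0^+$.

Lemma \ref{lem:bilinear} with $p=1$ shows that $\w\in C((0,T];L^1)$ and that
\begin{equation}\label{eq:L1}
\norm{\w(t)-\w_L(t)}_{1,\sqrt t}\le C_0\norm{\w}_{Y_t}^2\longrightarrow0\quad\text{as }t\to0^+.
\end{equation}
Thus $\w(t)\to\w_0$ in $L^1$, and $\w$ is a solution on $[0,T]$.

Finally, \eqref{eq:L1} and Lemma \ref{lem:radius} give
\begin{equation}\label{eq:allk}
\norm{\w(t)}_{1,\sqrt t}\lesssim1+\norm{\w_0}_{L^1},\qquad
\norm{(u\wedge\w)(t)}_{1,\sqrt t}\lesssim t^{-1/2}.
\end{equation}
On $(0,T]$, the fields $\w$ and $u\wedge\w$ are therefore locally bounded in every $W^{k,1}$. They are continuous in $L^1$, hence in every $W^{k,1}$ by the interpolation inequality $\norm{f}_{W^{k,1}}\le\eps\norm{f}_{W^{k+1,1}}+C_{k,\eps}\norm{f}_{L^1}$. Since $W^{k+4,1}$ embeds in $W^{k,p}$ for $1\le p\le\infty$, the solution is regular.
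\end{proof}

\subsection{Further regularity}

The following consequence is not needed for Theorem \ref{thm:main}. It recovers the rates of \cite[Theorem 3.5]{GH26} for derivatives of integer order, with constants that show $\w(t)$ to be real analytic.

\begin{cor}
The solution constructed in Theorem \ref{thm:local} satisfies
\[
t^{1-\frac1p+\frac k2}\norm{\na^k\w(t)}_{L^p}\lesssim(k+2)!\,\big(1+\norm{\w_0}_{L^1}\big)
\]
for $0<t\le T$, $k\ge0$ and $1\le p\le\infty$. Unless $(k,p)=(0,1)$, the left-hand side tends to $0$ as $t\to0^+$.
\end{cor}

\begin{proof}
Let $a_k(t)=t^{k/2}\norm{\na^k\w(t)}_{L^1}$. All slices of $|\na^{k+2}\w|$ have the same integral, so integrating $\pa_1\pa_2\na^k\w$ over a horizontal quadrant gives $\norm{\na^k\w}_{L^\infty}\le\norm{\na^{k+2}\w}_{L^1}$. The left-hand side is thus at most $a_k^{1/p}a_{k+2}^{1-1/p}$, and the bound follows from \eqref{eq:allk}.

It remains to see that $a_k(t)\to0$ for $k\ge1$. By \eqref{eq:L1}, we may replace $\w$ by $\w_L$. The claim then holds because the operators $t^{k/2}\na^k\heat{t}$ are bounded on $L^1$ uniformly in $t$, and tend to zero on the dense subspace $W^{k,1}$.
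\end{proof}

\section{Global-in-time well-posedness}\label{sec:global}

In view of \eqref{eq:lifespan}, the quantity to control is $\norm{\w(t)}_{L^{4/3}}^4$. The energy inequality bounds its integral in time.

\begin{prop}\label{prop:apriori}
Let $0<T^*<\infty$, and let $\w$ be a regular solution on $[0,T]$ for every $T<T^*$. Then
\[
\int_{T^*/2}^{T^*}\norm{\w(t)}_{L^{4/3}}^4\,dt<\infty.
\]
\end{prop}

\begin{proof}
We move the origin of time to $T_1=T^*/2$ and denote the new datum again by $\w_0$. Then $\w$ and $F=u\wedge\w$ belong to $C([0,T_1);W^{k,p})$ for all $k$ and $p$. By \eqref{eq:K}, $u_0=K\w_0\in W^{1,4}\subset L^\infty$. The heat flows $\w_L=\heat{t}\w_0$ and $u_L=\heat{t}u_0$ therefore satisfy
\[
\norm{\w_L(t)}_{L^2}+\norm{u_L(t)}_{L^4}+\norm{u_L(t)}_{L^\infty}\le M
\]
for some $M$ independent of $t$.

Let $v=u-u_L$, which is helical. We apply $K$ to \eqref{eq:mild}, moving it inside the integral by \eqref{eq:K}, and obtain
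\[
v(t)=\int_0^t\heat{(t-\tau)}\LP F(\tau)\,d\tau.
\]
Since $\LP F\in C([0,T_1);H^2)$, we have $v\in C^1([0,T_1);L^2)\cap C([0,T_1);H^2)$ and
\[
\pa_tv-\Delta v=\LP F,\qquad v(0)=0,\qquad\na\cdot v=0,\qquad\na\wedge v=\w-\w_L.
\]
In particular $\norm{\na v}_{L^2}=\norm{\w-\w_L}_{L^2}$. We test the equation against $v$ and use the decomposition
\begin{equation}\label{eq:split}
F=u_L\wedge\w+v\wedge\w.
\end{equation}
Its second term is pointwise orthogonal to $v$, so
\[
\frac12\frac{d}{dt}\norm{v}_{L^2}^2+\norm{\w-\w_L}_{L^2}^2
=\int(u_L\wedge\w)\cdot v\,dx
\le\frac14\norm{\w}_{L^2}^2+M^2\norm{v}_{L^2}^2.
\]
As $\norm{\w-\w_L}_{L^2}^2\ge\frac12\norm{\w}_{L^2}^2-M^2$, it follows that
\[
\frac{d}{dt}\norm{v}_{L^2}^2+\frac12\norm{\w}_{L^2}^2\le2M^2\big(1+\norm{v}_{L^2}^2\big).
\]
Gronwall's lemma then gives
\begin{equation}\label{eq:energy}
\norm{v(t)}_{L^2}^2+\frac12\int_0^t\norm{\w(\tau)}_{L^2}^2\,d\tau\le e^{2M^2T_1},\qquad0\le t<T_1.
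\end{equation}

By H\"older's inequality, the two terms in \eqref{eq:split} now satisfy
\[
\norm{u_L\wedge\w}_{L^{4/3}}\le M\norm{\w}_{L^2},\qquad
\norm{v\wedge\w}_{L^1}\le e^{M^2T_1}\norm{\w}_{L^2}.
\]
We insert them in \eqref{eq:mild} and apply \eqref{eq:heat} with $r=0$. For some constant $C=C(M,T_1)$,
\begin{align*}
\norm{\w(t)}_{L^{4/3}}
&\lesssim\norm{\w_0}_{L^{4/3}}+\int_0^t\Big(\frac{M}{(t-\tau)^{1/2}}+\frac{e^{M^2T_1}}{(t-\tau)^{3/4}}\Big)\norm{\w(\tau)}_{L^2}\,d\tau\\
&\le\norm{\w_0}_{L^{4/3}}+C\int_0^t(t-\tau)^{-3/4}\norm{\w(\tau)}_{L^2}\,d\tau.
\end{align*}
By \eqref{eq:energy}, the function $\tau\mapsto\norm{\w(\tau)}_{L^2}$ lies in $L^2(0,T_1)$. The one-dimensional Hardy-Littlewood-Sobolev inequality thus places the right-hand side in $L^4(0,T_1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Let $T^*$ be the supremum of the times $T$ for which a regular solution with datum $\w_0$ exists on $[0,T]$. By Theorem \ref{thm:local}, $T^*>0$. By Corollary \ref{cor:unique}, these solutions are restrictions of a single field $\w$ defined on $[0,T^*)$.

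Suppose that $T^*<\infty$. We claim that
\begin{equation}\label{eq:rate}
\norm{\w(s)}_{L^{4/3}}^4\ge\frac{c}{T^*-s}\qquad\text{for all }0<s<T^*.
\end{equation}
If this failed at some $s$, Theorem \ref{thm:local} would give a regular solution starting from $\w(s)$ on an interval $[s,T']$ with $T'>T^*$. It would agree with $\w$ on $[s,T^*)$ by Corollary \ref{cor:unique}. Together they would form a solution on $[0,T']$, regular because $(0,T^*)$ and $(s,T']$ overlap. This is excluded by the definition of $T^*$, so \eqref{eq:rate} holds.

The right-hand side of \eqref{eq:rate} is not integrable near $T^*$, which contradicts Proposition \ref{prop:apriori}. Hence $T^*=\infty$, and $\w$ is a regular solution on every interval $[0,T]$. It is divergence free because $\w_0$ is and the integral in \eqref{eq:mild} is a curl. Uniqueness in the stated class is Corollary \ref{cor:unique}, which does not assume regularity.
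\end{proof}

\end{document}
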